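# Optimal frequency modulation for protecting quantum resources in leaky cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulating the frequency of a qubit slows its decay into a lossy cavity, but which waveform does this best has remained unknown. We solve the problem when the cost is the mean absolute frequency shift $\Delta$, which for a Stark drive is proportional to the average power. For every coupling strength and every $\Delta$, we prove that no modulation outperforms periodic trains of phase kicks, with time shared between at most two trains. A constant detuning is never optimal. When $\Delta$ is large compared with the coupling and the cavity width, a single train with kicks of about $146^\circ$ is asymptotically optimal. The least decay rate is then $0.6928\,\gamma\lambda^2/\Delta^2$, where $\gamma$ is the Markovian decay rate and $\lambda$ the cavity width. At equal cost, the lifetime is 2.17 times that of the Bessel-zero sinusoid of Mortezapour and Lo Franco, 1.44 times that of a constant detuning and 1.19 times that of $\pi$ pulses. The same limit governs quantum Fisher information and two-qubit entanglement.

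## Introduction

Coherence and entanglement are useful only as long as they survive the coupling to the environment. For a qubit that decays through a cavity, a simple defence is to vary its transition frequency in time. Agarwal [2] and Janowicz [3] showed that a sinusoidal modulation inhibits decay when its index is a zero of the Bessel function $J_0$. Mortezapour and Lo Franco [1] compared sinusoidal modulations numerically and selected parameters that extend the coherence lifetime by about four orders of magnitude. Their scheme was later applied to quantum witnesses and thermal reservoirs [4].

Other waveforms are also known to help. Trains of $\pi$ phase shifts were proposed in Ref. [5]. Kofman and Kurizki [6] derived a weak-coupling decay formula and evaluated it for constant Stark shifts and for periodic phase jumps of arbitrary size. Gordon, Kurizki and Lidar [7] optimized the control of weak dephasing at fixed field energy. For the present model, Ansel *et al.* [8] studied peak-limited controls numerically and found that a constant shift generally beats a sinusoid of the same amplitude. To our knowledge, no waveform has been proved globally optimal at a given mean shift.

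Here we supply such a proof, with no weak-coupling approximation and no restriction on the waveform. Kick trains themselves are those of Ref. [6]. What is new is their optimality among all modulations, the optimal kick angle and the resulting sharp lifetime limit.

Section I introduces the model, solves the kick trains, proves the general bound and compares protocols. Section II treats separated qubits. The Discussion states the scope of the result.

## Results

## I. Single-qubit system

We use the model of Ref. [1]. A qubit is coupled, in the rotating-wave approximation, to a zero-temperature reservoir with spectral density

$$J(\omega)=\frac{1}{2\pi}\frac{\gamma\lambda^2}{(\omega-\omega_0)^2+\lambda^2}.$$

Its frequency is $\omega_0+\delta(t)$, where now $\delta$ is any real, locally integrable function. With $g^2=\gamma\lambda/2$, the excited-state amplitude obeys

$$\dot c=-i\delta c-g^2\int_0^te^{-\lambda(t-t')}c(t')\,dt'.$$

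Introducing the pseudomode amplitude $b$ [9] gives the equivalent system

$$\dot c=-i\delta c-igb,\qquad \dot b=-igc-\lambda b,\qquad c(0)=1,\quad b(0)=0. \tag{1}$$

The norm $N=|c|^2+|b|^2$ satisfies $\dot N=-2\lambda|b|^2$, so all propagators are contractions. We write

$$a=\lambda/2g,\qquad D=\lambda^2-4g^2,\qquad m=\max(\lambda,2g).$$

If $M$ is the propagator of $\delta$ on $[0,t]$ and $\tilde M$ is that of $-\delta(t-\cdot)$, taking the adjoint of Eq. (1) gives

$$M^\dagger=K(\pi)\tilde MK(\pi),\qquad K(\alpha)=\mathrm{diag}(e^{-i\alpha},1). \tag{2}$$

### A. Coherence, Fisher information and cost

For the initial state $(|e\rangle+|g\rangle)/\sqrt2$, the $l_1$ coherence is $\zeta=|c|$ and the quantum Fisher information for a phase is $\zeta^2$ [1]. We define the accumulated pulse area and the decay rate by

$$A(t)=\int_0^t|\delta|\,dt',\qquad \Gamma[\delta]=\liminf_{t\to\infty}\Big(-\frac1t\ln\zeta(t)^2\Big).$$

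The quantity sought is

$$\Gamma_{\rm opt}(\Delta)=\inf\big\{\Gamma[\delta]:\ \limsup_{t\to\infty}A(t)/t\le\Delta\big\}.$$

A Stark shift is proportional to the drive intensity, so in that setting $\Delta$ measures the average drive power.

### B. Trains of phase kicks

A *flight* is an interval with $\delta=0$, and we denote its propagator by $F(\tau)$. A *kick* $K(\alpha)$ is the limit of a short pulse of area $\alpha$. The train $(\alpha,\tau)$, with $0\le\alpha\le\pi$, alternates the two and costs $\alpha/\tau$.

From its trace and determinant, $K(\alpha)F(\tau)$ has eigenvalues $e^{-(\lambda\tau+i\alpha)/2\pm\chi}$, where

$$\cosh\chi=\cosh\frac{\tau\sqrt D}{2}\cos\frac\alpha2-\frac{i\lambda}{\sqrt D}\sinh\frac{\tau\sqrt D}{2}\sin\frac\alpha2 .$$

The slower Floquet mode therefore decays at the rate

$$\Gamma(\alpha,\tau)=\lambda-2p/\tau,\qquad p=|\mathrm{Re}\,\chi|. \tag{3}$$

To estimate this rate, suppose that $\alpha>0$ and $m\tau\le1$, so that $p>0$. Put

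$$u=(\lambda-\Gamma)^2,\qquad S(X)=\sinh^2\frac{\tau\sqrt X}{2},\qquad R(X)=\frac{4S(X)}{\tau^2X}.$$

Eliminating $\mathrm{Im}\,\chi$ gives

$$\frac{1+S(D)}{1+S(u)}\cos^2\frac\alpha2+\frac{\lambda^2S(D)}{D\,S(u)}\sin^2\frac\alpha2=1.$$

With divided differences denoted by square brackets, this rearranges to

$$\frac1Q\equiv\frac{\lambda^2-u}{u(u-D)}=\frac{R[u,D]+\cot^2(\alpha/2)\,S[u,D]\,(\tanh p/p)^2}{R(D)}. \tag{4}$$

The definition of $Q$ also gives

$$\frac{\gamma\lambda^2}{\Gamma}=Q+u+2g^2\,\frac{3\lambda-2\Gamma}{2\lambda-\Gamma}\in[Q,\,Q+2m^2].$$

Let $\epsilon=m\tau\le1$. For $|X|\le m^2$, the Taylor series give the following bounds:

- $R(X)\in[1-\epsilon^2/12,\ 1+\epsilon^2/11]$;
- both $12R'(X)/\tau^2$ and $4S'(X)/\tau^2$ lie in $[1-\epsilon^2/6,\ 1+\epsilon^2/5]$;
- $(\tanh p/p)^2\in[1-\epsilon^2/6,\ 1]$.

Hence $Q_0/Q\in[1-\epsilon^2/2,\ 1+\epsilon^2/3]$, where

$$Q_0=\frac{(\alpha/\tau)^2}{C(\alpha)},\qquad C(\alpha)=\frac{\alpha^2}{4}\Big(\cot^2\frac\alpha2+\frac13\Big).$$

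Since $\epsilon^2Q_0\le12m^2$, we obtain

$$Q_0-4m^2\le\frac{\gamma\lambda^2}{\Gamma(\alpha,\tau)}\le Q_0+14m^2\qquad(m\tau\le1). \tag{5}$$

The expansion of $x^2/\sin^2x$ in $x^2$ has positive coefficients, so $C$ is strictly convex in $\alpha^2$. It decreases near $0$ and increases near $\pi$. Its unique minimum solves $\frac\alpha2\cot\frac\alpha2=1-\frac23\sin^2\frac\alpha2$, which gives

$$\alpha_*\simeq2.546\simeq145.9^\circ,\qquad C_*=C(\alpha_*)\simeq0.6928. \tag{6}$$

Longer periods are handled by Eq. (2), which shows that $\|F(\tau)\|$ is the spectral radius of $K(\pi)F(\tau)$. For $m\tau\ge1$ we have $\|F(\tau)\|\le\|F(1/m)\|^{m\tau/2}$, and so $\Gamma(\alpha,\tau)\ge\Gamma(\pi,1/m)/2$. This also covers $\alpha=0$, where the rate does not depend on $\tau$. Together with Eq. (5), it shows that every train satisfies

$$\Gamma(\alpha,\tau)\ge\frac{\gamma\lambda^2}{(\alpha/\tau)^2/C_*+52m^2}. \tag{7}$$

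A constant shift $\Delta$ is the limit $\tau\to0$ with $\alpha=\Delta\tau$. In this limit Eq. (4) gives

$$Q^{-1}=\Delta^{-2}\big[1-\tau^2(\Delta^2+u)/12+O(\tau^4)\big].$$

The rate decreases as $Q$ grows. Thus, for all $\gamma,\lambda,\Delta>0$, some train does strictly better than the constant shift of the same cost.

### C. A bound for arbitrary modulations

For $\mu>0$, define

$$E(\mu)=\inf_{0\le\alpha\le\pi,\ \tau>0}\big[\Gamma(\alpha,\tau)+\mu\alpha/\tau\big].$$

Our central result is that **every modulation satisfies, at every time and every coupling,**

$$\boxed{\ \zeta(t)^2\le\exp\big[\pi\mu-E(\mu)\,t+\mu A(t)\big].\ } \tag{8}$$

It suffices to prove that the spectral radius of every propagator obeys

$$\mathrm{spr}(M)^2\le\exp[-E(\mu)t+\mu A(t)]. \tag{9}$$

Indeed, Eq. (9) extends to kicks by continuity. By Eq. (2), $M^\dagger M$ is a propagator of duration $2t$ and area $2A+2\pi$. Applying Eq. (9) to it bounds $\|M\|^2\ge\zeta^2$ as in Eq. (8).

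We prove Eq. (9) in five steps. The reduction to simple cycles is a known idea in planar optimal control [10].

**Step 1: closed trajectories.** Define the unit vector

$$x+iy=2c^*b/N=\rho e^{i\theta},\qquad z=(|c|^2-|b|^2)/N.$$

Equation (1) gives $\dot N/N=-\lambda(1-z)$ and

$$\dot x=-\delta y-\lambda zx,\qquad \dot y=\delta x-2gz(1+ay),\qquad \dot z=v\equiv2g(y+a\rho^2),$$

$$\dot\theta=\delta-h,\qquad h=2gzx/\rho^2. \tag{10}$$

Free solutions decay at the rates $\lambda(1\pm z_0)$, where $z_0=\sqrt{1-a^{-2}}$ for $a\ge1$ and $z_0=0$ otherwise. In particular, $E(\mu)\le\lambda(1-z_0)$.

There is nothing to prove if $E(\mu)=0$. Otherwise fix $0<E<E(\mu)$ and put

$$z_E=1-E/\lambda\in(z_0,1),\qquad \ell=\lambda(z_E-z).$$

Both sides of Eq. (9) are continuous in $\delta\in L^1$, so we may take $\delta$ to be a trigonometric polynomial of period $t$. An eigenvector of $M$ then traces a closed analytic trajectory. Since $E$ can be taken arbitrarily close to $E(\mu)$, it is enough to show that

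$$\mathcal J\equiv\oint(\ell+\mu|\delta|)\,dt\ge0. \tag{11}$$

Replacing $(x,\delta)$ by $(|x|,\delta\,\mathrm{sgn}\,x)$ preserves Eq. (10) and $\mathcal J$. We therefore work on the half-sphere $x\ge0$, where $|\theta|\le\pi/2$. A point there is fixed by $(z,v)$, and $v$ increases with $\theta$ at fixed $z$.

The definition of $E(\mu)$ supplies two facts.

(i) A flight closed by one kick of angle at most $\pi$ is a Floquet mode of a train. It therefore has $\mathcal J\ge0$.

(ii) For $z_0<z<1$, the point $v=0$ exists and is stationary under the constant shift $h(z,0)$, where $h$ is regarded as a function of $(z,v)$. Constant shifts are limits of trains, so $\ell+\mu h(z,0)\ge0$.

**Step 2: splitting into loops.** If $z$ is constant, Eq. (11) follows from (ii) or from $\ell\ge0$. Otherwise the trajectory consists of finitely many arcs on which $z$ is strictly monotone.

Suppose there are more than two arcs, and select one of least height. Its two neighbours both traverse its whole range of $z$, in the same direction. Their velocities $v(z)$ vanish at opposite ends of that range, so they coincide at some level.

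Cutting at this common point produces a *loop*, meaning a closed trajectory with one rising and one falling arc. What remains is a closed trajectory with two fewer arcs. Since $\mathcal J$ is additive, induction reduces Eq. (11) to loops.

Let a loop range over $z_1\le z\le z_2$. If $z_2\le z_E$, then $\ell\ge0$ throughout and we are done. Assume $z_2>z_E$, and put $z_*=\max(z_1,z_E)$.

**Step 3: the part above $z_*$.** We compare the loop with the flight through its highest point, labelled by the subscript $b$. This flight stays in $x\ge0$. Wherever it has $v=0$ and $z>z_0$, its acceleration is $\ddot z=-4g^2z(1-a^2\rho^2)<0$. It cannot stay above $z_E$ for all positive or all negative times, because its decay rates are $\lambda(1\pm z_0)$. It therefore has a rising and a falling branch that cross every level $z_*\le z<z_2$ with $v_b\ne0$.

Compare each arc of the loop with the corresponding branch at equal $z$. Set

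$$e=\theta-\theta_b(z),\qquad \beta=v/v_b\ge0,\qquad \sigma=\mathrm{sgn}(1-\beta).$$

Equation (10) gives $\delta=\dot e+h(z,v)-\beta h(z,v_b)$. For $z>0$, the function $h=2gz\sqrt{\rho^2-y^2}/\rho^2$ is concave in $v$. Hence

$$\sigma\,[h(z,v)-\beta h(z,v_b)]\ge|1-\beta|\,h(z,0).$$

Above $z_E$ we have $\ell\le0$, so (ii) gives $|\ell|\le\mu h(z,0)$. Using $|\delta|\ge\sigma\delta$, we find

$$\ell+\mu|\delta|\ \ge\ \beta\ell+\mu\sigma\dot e+(1-\beta)\ell+\mu|1-\beta|h(z,0)\ \ge\ \beta\ell+\mu\sigma\dot e. \tag{12}$$

The term $\beta\ell\,dt=\ell\,dz/v_b$ integrates to the cost $\mathcal J_b$ of the flight above $z_*$. The term $\sigma\dot e$ equals $-d|e|/dt$ on the rising arc and $d|e|/dt$ on the falling arc.

Moreover, $e\to0$ at the top. This holds even if $z_2=1$, since every trajectory crosses that pole along the $y$ direction. Let $\theta^\pm$ and $\theta_b^\pm$ be the rising ($+$) and falling ($-$) angles at the level $z_*$. Then

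$$\mathcal J_{\rm upper}\ge\mathcal J_b+\mu|\theta^+-\theta_b^+|+\mu|\theta^--\theta_b^-|. \tag{13}$$

**Step 4: loops with $z_1\ge0$.** If $z_1\ge z_E$, there is no lower part and $\theta^+=\theta^-$. If $0\le z_1<z_E$, then $\ell\ge0$ and $\delta=\dot\theta+h\ge\dot\theta$ on the lower part, which thus costs at least $\mu(\theta^+-\theta^-)$. In both cases, Eq. (13) and (i) give

$$\mathcal J\ge\mathcal J_b+\mu(\theta_b^+-\theta_b^-)\ge0. \tag{14}$$

For $a\ge1$ we have $\dot z\ge2g(\rho^2-\rho)\ge-2gz^2$, so $z$ cannot reach zero from above. This completes the proof for $a\ge1$.

**Step 5: loops with $z_1<0$ and $a<1$.** The quantity $k=x/(1+ay)$ is conserved during flights, and

$$\frac{d}{dt}\ln(1+ay)=ak\delta-\lambda z,\qquad \partial_\theta\ln(1+ay)=ak. \tag{15}$$

Consequently,

$$\ell+\mu|\delta|=(\lambda-E)+(\mu|\delta|-ak\delta)+\frac d{dt}\ln(1+ay). \tag{16}$$

If $ak\le\mu$ everywhere, Eq. (11) follows at once. Suppose not.

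Since $\partial_\theta k=-v/[2g(1+ay)^2]$, the function $k$ has a single maximum on each level, equal to $\rho/\sqrt{1-a^2\rho^2}$. There is thus a $z_c\in(0,1)$ such that $ak<\mu$ above $z_c$. For $0\le z\le z_c$, the set of angles where $ak\ge\mu$ is an interval $I(z)$, which shrinks to a point at $z_c$.

Let $\theta_c$ be the point of $I(z)$ nearest to $\theta$, and let $y_c=\rho\sin\theta_c$. Define

$$W=\mu\theta_c+\ln\frac{1+ay}{1+ay_c}\qquad(0\le z\le z_c),$$

so that $\partial_\theta W=\min(\mu,ak)$. For $z<0$, let $W$ be the function of $y$ alone that matches this at $z=0$. We claim that

$$\dot W\le\ell+\mu|\delta|\qquad\text{for } z\le\min(z_E,z_c). \tag{17}$$

There are three regions to check, and $\ell\ge0$ in all of them.

- For $z\ge0$ and $\theta\in I(z)$, we have $\dot W=\mu(\delta-h)\le\mu|\delta|$.
- For $z\ge0$ and $\theta\notin I(z)$, the terms in $\dot\theta_c$ cancel because $ak=\mu$ at $\theta_c$. Using $yy_c\le\rho^2$, we get
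$$\dot W=ak\delta-\lambda z+\lambda z\,\frac{y_c(y+a\rho^2)}{\rho^2(1+ay_c)}\le ak\delta\le\mu|\delta|.$$
- For $z<0$, we have $W'(y)=\min\{\mu/\sqrt{1-y^2},\ a/(1+ay)\}$. Equation (10) then gives $\dot W\le\mu|\delta|+\lambda|z|\le\mu|\delta|+\ell$.

First suppose $z_c\le z_E$, and cut the loop at the level $z_c$. By Eq. (16), the upper part costs at least its change in $\ln(1+ay)$. On that level this is also its change in $W$. By Eq. (17), the lower part costs at least the opposite change, so $\mathcal J\ge0$.

Now suppose $z_E<z_c$. Equations (13) and (17), with $0\le\partial_\theta W\le\mu$, give

$$\mathcal J\ge\mathcal J_b+W(z_E,\theta_b^+)-W(z_E,\theta_b^-).$$

If the comparison flight has $ak\ge\mu$, both angles lie in $I(z_E)$ and we recover Eq. (14). If it has $ak<\mu$, Eq. (15) turns the right-hand side into

$$(\lambda-E)\,T(k)-\int_{I(z_E)}(ak-\mu)\,d\theta, \tag{18}$$

where $T(k)$ is the time that the flight spends above $z_E$. With $T(\mu/a)$ in place of $T(k)$, Eq. (18) is the cost of a flight closed by one kick, which is nonnegative by (i). It remains to show that $T$ is nonincreasing in $k$.

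In the variables $(\eta,\xi)=(y,z)/(1+ay)$, flights obey

$$\dot\eta=-2g\xi,\qquad \dot\xi=2g(1-a^2)(\eta-\eta_0),\qquad \eta_0=-\frac{a}{1-a^2}.$$

They are harmonic oscillations on the ellipses

$$\xi^2+(1-a^2)(\eta-\eta_0)^2=(1-a^2)^{-1}-k^2.$$

The region $z\ge z_E$ is the half-plane $\xi\ge z_E(1-a\eta)$, which excludes their common centre. The time spent in such a half-plane grows with the amplitude, and so decreases with $k$. This proves Eq. (11), and with it Eq. (8). ∎

### D. Time evolution of single-qubit resources

We can now solve the optimization problem. For all $\gamma,\lambda,\Delta>0$,

$$\boxed{\ \Gamma_{\rm opt}(\Delta)=\sup_{\mu>0}\,[E(\mu)-\mu\Delta]=\inf\sum_{j=1}^2f_j\,\Gamma(\alpha_j,\tau_j).\ } \tag{19}$$

The infimum runs over pairs of trains and time fractions $f_j\ge0$ with $f_1+f_2=1$ and $\sum_jf_j\alpha_j/\tau_j\le\Delta$.

Mixtures of more trains reduce to pairs, because there are only two linear constraints. The last expression in Eq. (19) is therefore convex and nonincreasing in $\Delta$, and its supporting lines give the second equality. Equation (8) shows that $\Gamma_{\rm opt}$ is at least this value.

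For the converse, alternate long blocks of the two trains. For small $s>0$, the four matrices $V_{ij}=K(\pi)^iF(s)K(\pi)^j$, with $i,j\in\{0,1\}$, span all $2\times2$ matrices. By compactness, there is a $\kappa>0$ such that

$$\max_{ij}\|BV_{ij}\psi\|\ge\kappa\|B\|\|\psi\|$$

for every matrix $B$ and vector $\psi$. Insert the best $V_{ij}$ before each block $B$, whose norm is at least its spectral radius. Then $N$ decays no faster than the mixed rate, up to corrections in rate and cost that vanish for long blocks.

The same holds for the envelope of $\zeta^2$. Indeed, $b=-ig\int_0^te^{-\lambda(t-t')}c\,dt'$, so a bound on $|c|^2$ with any rate below $2\lambda$ passes to $N$. Finally, the kicks can be replaced by narrow pulses of equal area. Continuity of the convex function in Eq. (19) absorbs the small extra cost.

The optimum is explicit for $\Delta\ge7m$. The function $s\mapsto\gamma\lambda^2/(s^2/C_*+52m^2)$ lies above its tangent at $s=\Delta$ for all $s\ge0$, because $\Delta^2\ge52C_*m^2$. Equations (7) and (19), and Eq. (5) for the train $(\alpha_*,\alpha_*/\Delta)$, then give

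$$\boxed{\ \frac{\Delta^2}{C_*}-4m^2\ \le\ \frac{\gamma\lambda^2}{\Gamma_{\rm opt}(\Delta)}\ \le\ \frac{\Delta^2}{C_*}+52m^2.\ } \tag{20}$$

Let $\Gamma_-=\gamma\lambda^2/(\Delta^2/C_*+52m^2)$. The slope of the tangent has magnitude $\mu\le2\Gamma_-/\Delta$. Equation (8) therefore gives a finite-time limit for every control with $A(t)\le\Delta t$:

$$\zeta(t)^2\le\exp[-\Gamma_-(t-2\pi/\Delta)]. \tag{21}$$

The train $(\alpha_*,\alpha_*/\Delta)$ nearly attains this limit. Its one-period propagator has off-diagonal entries $O(g/\Delta)$ and diagonal entries separated by a gap of order one. Its eigenvectors are thus within $O(g/\Delta)$ of the basis vectors. The one near $(1,0)$ is the slower mode, since its rate $\lambda\langle1-z\rangle$ is below $\lambda$ and the two rates sum to $2\lambda$. Expanding the initial state in these modes gives

$$\zeta(t)^2=e^{-\Gamma(\alpha_*,\alpha_*/\Delta)\,t}\,\big[1+O(m^2/\Delta^2)\big],$$

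uniformly in $t$. The time to reach any fixed coherence level is therefore optimal up to a relative error $O(m^2/\Delta^2)$.

To compare other waveforms, consider a periodic modulation of fixed shape and frequency $\Omega\to\infty$, with phase $\Phi=\int\delta\,dt$. Suppose that $e^{-i\Phi}$ has a bounded, zero-mean primitive $w$. Then $w=O(\Omega^{-1})$, and $w$ has a primitive of size $O(\Omega^{-2})$. The variable $U=e^{-i\Phi}b/c$ obeys

$$\dot U=-ige^{-i\Phi}-\lambda U+ige^{i\Phi}U^2.$$

The integral equation for $U+igw$, with kernel $e^{-\lambda(t-t')}$, is a contraction on a ball of radius $O(\Omega^{-2})$. It yields a Floquet mode with $U=-igw+O(\Omega^{-2})$, whose rate is

$$\Gamma=2\lambda\Big\langle\frac{|U|^2}{1+|U|^2}\Big\rangle=\gamma\lambda^2\langle|w|^2\rangle\,[1+O(\Omega^{-1})]. \tag{22}$$

This agrees with the formula of Ref. [6]. Each such waveform thus has a coefficient $C$ defined by $\Gamma\simeq C\gamma\lambda^2/\Delta^2$.

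The sinusoid of Ref. [1] has amplitude $j\Omega$, where $j\simeq2.40483$ is the first zero of $J_0$. Its cost is $\Delta=2j\Omega/\pi$, and

$$C_{\sin}=\frac{8j^2}{\pi^2}\sum_{n\ge1}\frac{J_n(j)^2}{n^2}\simeq1.504.$$

Finite pulses are treated in the same way. Take rectangular pulses of area $\alpha$ and height $\Delta/q$, applied during a fraction $q$ of each period. In units where $\Delta=1$, the curve $w$ is a rounded star polygon. Its straight sides have length $(1-q)\alpha$ and lie at distance $q+(1-q)\frac\alpha2\cot\frac\alpha2$ from the centre. They are joined by arcs of radius $q$. Averaging $|w|^2$ gives

$$C_q(\alpha)=1-(1-q)^2\Big[1-C(\alpha)+2q\Big(1-\frac{\alpha^2}{12}-\frac\alpha2\cot\frac\alpha2\Big)\Big]. \tag{23}$$

The last parenthesis is positive. Pulses of area $\alpha_*$ therefore beat the constant shift in this limit for every $q<1$.

Equation (22) also explains the angle $\alpha_*$. The function $w$ is a plane curve of unit speed and curvature $|\delta|$. Combining Eqs. (9), (20) and (22) as $\Omega\to\infty$ shows that every smooth closed plane curve satisfies

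$$\mathcal K^2\,\mathcal I\ge C_*L^3.$$

Here $L$ is its length, $\mathcal K$ its total absolute curvature and $\mathcal I$ its moment of inertia about the centroid. Regular star polygons with turning angle near $\alpha_*$ show that the constant is sharp, and the pentagram is within $0.04\%$ of it. For convex curves, the minimizer is instead the equilateral triangle, as proved by Sachs [11].

### E. Experimental context

The operating point of Ref. [1] is $\lambda=0.01\gamma$ and $\Omega=5\gamma$. It corresponds to $\Delta\simeq7.655\gamma$ and $m^2=0.02\gamma^2$. Equation (20) then places the best possible coherence time $2/\Gamma_{\rm opt}$ between $1.68\times10^6/\gamma$ and $1.72\times10^6/\gamma$. Without control, this $1/e$ time is $200/\gamma$.

The table evaluates the leading-order formulas at this common value of $\Delta$.

| Modulation | $C$ | Coherence time ($10^6/\gamma$) |
|---|---|---|
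| Bessel-zero sinusoid [1] | 1.504 | 0.78 |
| Constant shift [6] | 1 | 1.17 |
| Pulses of area $\alpha_*$, $q=2/\pi$ | 0.948 | 1.24 |
| $\pi$ kicks [5] | $\pi^2/12\simeq0.822$ | 1.42 |
| Pulses of area $\alpha_*$, $q=0.1$ | 0.740 | 1.58 |
| Kicks of angle $\alpha_*$ | 0.693 | 1.69 |

The train with $q=2/\pi$ has the same peak and the same mean shift as the sinusoid, and its lifetime is 1.59 times as long. The trains use shifts of one sign only, so a single Stark tone can produce them.

For the transmon values adopted in Ref. [1], $\gamma^{-1}=100$ ns and $\omega_0\simeq5\times10^{10}\ \mathrm{s}^{-1}$, the pulse spacing is 33 ns. With $q=0.1$, each pulse lasts 3.3 ns and shifts the qubit by about $1.5\%$ of $\omega_0$. These lifetimes account for the cavity channel only.

## II. Two-qubit system

We now take two noninteracting qubits in identical separate cavities, with independent controls $\delta_A$ and $\delta_B$. They share a total budget $2\Delta$.

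### A. Quantification of quantum resources

Each qubit undergoes amplitude damping with amplitude $c_A$ or $c_B$. For a Bell state, the $l_1$ coherence is $|c_Ac_B|$. For the Bell states with one excitation, the concurrence also equals $|c_Ac_B|$ [12].

Konrad *et al.* [13] proved that a channel acting on one qubit multiplies the concurrence by at most the concurrence it leaves in a Bell state. For amplitude damping that factor is $|c|$. Every initial state therefore satisfies $\mathcal C(t)\le|c_Ac_B|\,\mathcal C(0)$.

### B. Time evolution of two-qubit resources

Applying Eq. (8) to both qubits with the same $\mu$ gives

$$\mathcal C(t)\le\mathcal C(0)\exp\Big[\pi\mu-E(\mu)t+\frac\mu2\big(A_A(t)+A_B(t)\big)\Big].$$

No initial state, choice of waveforms or division of the budget makes the concurrence decay more slowly than $\Gamma_{\rm opt}(\Delta)$. This rate is approached by a one-excitation Bell state with the same near-optimal control on both qubits.

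The same argument applies to an $n$-qubit Greenberger–Horne–Zeilinger state, whose coherence is $\prod_j|c_j|$. With total budget $n\Delta$, its least decay rate is $n\Gamma_{\rm opt}(\Delta)/2$.

## Discussion

We have determined how long frequency modulation can protect a qubit in a leaky cavity at a given mean frequency shift. Equation (19) gives the exact answer at every coupling, and Eqs. (20) and (21) give explicit limits in the regime of strong protection. There, the best kick angle is close to $146^\circ$. It outperforms both of the usual choices, the constant shift and the $\pi$ pulse.

The answer depends on which resource is limited. If the cost were the mean square shift, the inequality $\langle|w|^2\rangle\langle\delta^2\rangle\ge1$ would favour a constant shift among the fast modulations of Eq. (22). When both the mean and the peak are limited, our bounds remain valid and Eq. (23) gives achievable rates, but we have not proved those rates optimal. The analysis also assumes zero temperature, a Lorentzian spectrum over the bandwidth of the pulses, and control of the qubit frequency alone. Extending it to thermal reservoirs and to cavities with several modes remains open.
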